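\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fac}[thm]{Fact}

\newcommand{\cdw}{\mathrm{cd}(\mathsf{Ab}_\omega)}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}

\title[Derived limits of countable groups]{Derived limits of countable groups:\\ from the continuum hypothesis to Martin's axiom}
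\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mitchell, the derived limit $\Lim^{n+1}$ is nonzero on some inverse system of abelian groups indexed by $\omega_n$. For $n>0$ the known proofs use uncountable groups. We determine what becomes of this theorem when the groups are required to be countable and the index set is an arbitrary directed set. We show that the vanishing of $\Lim^3$ on all such systems is equivalent to the continuum hypothesis. Martin's axiom, on the other hand, implies that $\Lim^n$ vanishes on all of them for every $n\geq 4$, however large the continuum may be. If $2^{\aleph_0}=\aleph_k$ with $2\leq k<\omega$, the possible values of the top nonvanishing degree are exactly $3,\dots,k+1$. We deduce, for example, that the continuum hypothesis is equivalent to a K\"{o}nig's lemma for countable simply connected spaces, and that under Martin's axiom every countable module over every ring has pure-injective dimension at most three.
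\end{abstract}

\subjclass[2020]{03E50, 03E35, 18G10, 18G20}
\keywords{derived limit, cohomological dimension, continuum hypothesis, Martin's axiom, coherent family, homotopy limit, pure-injective dimension}

\maketitle
\tableofcontents

\section{Introduction}

Between 1970 and 1973, Goblot and Mitchell showed that if a directed set $I$ has cofinality $\aleph_k$, then $k+1$ is the largest $n$ for which $\Lim^n$ is nonzero on some inverse system of abelian groups indexed by $I$ \cite{Gob,Mit72,Mit73}. In \cite{Ber21}, Bergfalk reproved this theorem, exhibiting its witnesses as higher-dimensional relatives of the walks and coherent trees on $\omega_1$. These witnesses take values in large groups, such as $\bigoplus_{\omega_k}\mathbb{Z}$, and that work closes by asking how much of their combinatorics survives with small coefficients.

We take up this question in the following form: what is left of Mitchell's theorem if we restrict the \emph{groups} in an inverse system, and leave its index set arbitrary? For finite groups, $\Lim^n$ vanishes for all $n\geq 1$, and for finitely generated groups it vanishes for all $n\geq 2$ (see \cite{Jen}). The next case is that of countable groups. This is the case one meets in the shape theory and strong homology of separable metric spaces, whose homology pro-groups have countable terms and, as a rule, very large index sets. By a \emph{countable system} we will mean an inverse system of countable abelian groups over a directed set of any cardinality, and we let
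\[
\cdw=\sup\{n\mid \Lim^n\X\neq 0\text{ for some countable system }\X\}.
\]

Two bounds on this number are classical. A Hausdorff gap shows that $\cdw\geq 2$. And since there are only $\cc=2^{\aleph_0}$ homomorphisms between countable groups, up to isomorphism, an argument of Gruson and Jensen \cite{GJ} shows that $\cdw\leq k+1$ if $\cc=\aleph_k$. The second bound resembles Osofsky's computations of homological dimensions from the value of the continuum \cite{Oso68,Oso74}, and it is natural to guess that it is an equality. At the first step, this guess is correct.

\begin{thmA}
The continuum hypothesis holds if and only if $\Lim^3\X=0$ for every countable system $\X$.
\end{thmA}

At every later step it can fail. Martin's axiom is compatible with arbitrarily large values of $\cc$, and yet it imposes an absolute bound.

\begin{thmB}
Assume Martin's axiom. Then $\Lim^n\X=0$ for every countable system $\X$ and every $n\geq 4$. If the index set of $\X$ has cofinality less than $\cc$, then $\Lim^3\X=0$ as well.
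\end{thmB}

Underlying Theorem B is the $\ZFC$ fact that any class of degree at least three in a countable system can be made zero by a ccc forcing. Thus the Hausdorff gap, which no such forcing can fill, has no analogue among countable systems in any higher degree. Our third theorem shows that when $\cc<\aleph_\omega$ the size of the continuum places no further constraint on $\cdw$.

\begin{thmC}
Suppose that $\ZFC$ is consistent and that $2\leq k<\omega$. Then the statement ``$\,\cc=\aleph_k$ and $\cdw=d$'' is consistent with $\ZFC$ if and only if $3\leq d\leq k+1$. The values of $\cdw$ consistent with $\cc>\aleph_\omega$ are exactly $3,4,\dots,\infty$.
\end{thmC}

These theorems have consequences in which derived limits make no appearance. K\"{o}nig's lemma, in its directed form, says that an inverse system of nonempty finite sets has a nonempty limit. For spaces with countable homotopy groups, connectivity may stand in for finiteness: the continuum hypothesis is equivalent to the assertion that every inverse system of simply connected such spaces has a nonempty homotopy limit, and Martin's axiom implies this assertion for $2$-connected spaces. Similarly, the continuum hypothesis is equivalent to the assertion that all countable modules, over all rings, have pure-injective dimension at most two, while Martin's axiom bounds this dimension by three.

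Earlier set-theoretic work on countable systems has centered on one of them, the system $\mathbf{A}$ of Marde\v{s}i\'{c} and Prasolov \cite{MP}, and on its close relatives. The Proper Forcing Axiom implies that $\Lim^2\mathbf{A}\neq 0$ \cite{Ber17}. It is consistent that all higher limits of $\mathbf{A}$ vanish \cite{BL,BHL}, while guessing principles yield nonvanishing in arbitrarily high degrees \cite{VV,CL,Cas}. In particular, it was known that $\cdw$ can be large, and our lower bounds are indebted to the use of weak diamonds and of ascending sequences of sets in \cite{VV,CL}. We know of no earlier model with $\cc>\aleph_\omega$ in which $\cdw$ was shown to be finite. The forcing behind Theorem B follows the general pattern of Shelah's application of Martin's axiom to the Whitehead problem \cite{She}; what is new is that in degrees above two no hypothesis on the index set or on the bonding maps is needed. We should add that our results do not decide the particular question of \cite{Ber21} about the groups $\check{\mathrm{H}}^n(\omega_n;\mathbb{Z})$, which for $n>1$ concerns systems with uncountable terms.

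The paper is organized as follows. Section \ref{background} reviews derived limits and the systems associated to families of subsets of a countable set. In Section \ref{upper} we prove Theorem B, and in Section \ref{third} we prove Theorem A. Section \ref{values} contains a stepping-up lemma and the proof of Theorem C. Section \ref{guises} treats homotopy limits and modules, and we conclude with some questions. The Gruson--Jensen argument, in the form in which we need it, is deferred to an appendix.

\section{Background material and conventions}\label{background}

\subsection{Derived limits}
Let $\X=(X_i,x_{ij},I)$ be an inverse system of abelian groups over a partial order $I$, with bonding maps $x_{ij}:X_j\to X_i$ for $i\leq j$. For $J\subseteq I$ let
\[
K^n(J)=\prod_{i_0<\dots<i_n\text{ in }J}X_{i_0},\qquad
dc(\vec{\imath}\,)=x_{i_0i_1}\big(c(\vec{\imath}^{\;0})\big)+\sum_{l=1}^{n+1}(-1)^l c(\vec{\imath}^{\;l}),
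\]
where $c\in K^n(J)$ and $\vec{\imath}^{\;l}$ is the chain $\vec{\imath}=(i_0,\dots,i_{n+1})$ with $i_l$ omitted. Write $H^n(J)$ for the cohomology of this complex, so that $\Lim^n\X=H^n(I)$. A \emph{trivialization on $J$} of a cocycle $c\in K^n(I)$ is a $\psi\in K^{n-1}(J)$ with $d\psi=c|_J$. We will use the long exact sequence of derived limits together with the following facts; see \cite{Mit73} and \cite[\S\S 14--15]{Mar}.

\begin{fac}\label{cofinal}
If $\varphi:J\to I$ is an order-preserving map of directed sets with cofinal image, then the natural map from $\Lim^n\X$ to the $n^{\mathrm{th}}$ derived limit of the reindexed system $(X_{\varphi(j)})_{j\in J}$ is an isomorphism. Systems which are isomorphic in the category of pro-abelian groups have isomorphic derived limits.
\end{fac}

Hence $\Lim^n\X=0$ for all $n>0$ if $I$ has a maximum, or if $I$ is directed and $\X$ is constant on a cofinal subset of $I$. We order the set $[\Lambda]^{<\omega}$ of finite subsets of $\Lambda$ by inclusion. If $\kappa$ is infinite and $I$ is a directed set of cofinality at most $\kappa$, then recursion on the size of $a\in[\kappa]^{<\omega}$ defines an order-preserving map $[\kappa]^{<\omega}\to I$ with cofinal image. The following statement therefore covers all index sets of cofinality at most $\kappa$.

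\begin{defin}
For a cardinal $\kappa$ and $n\geq 1$, let $\mathsf{V}(\kappa,n)$ be the assertion that $\Lim^m\X=0$ for all $m\geq n$ and all countable systems $\X$ indexed by $[\kappa]^{<\omega}$.
\end{defin}

Index sets larger than the continuum contribute nothing further. We prove this in Appendix \ref{appendix}.

\begin{prop}\label{reduction}
If $\mathsf{V}(\cc,n)$ holds then $\cdw<n$.
\end{prop}

Our set-theoretic notation follows \cite{Jech}. In particular, $\MA_\kappa$ asserts that any $\kappa$ dense subsets of a ccc partial order are all met by some filter, $\MA$ asserts $\MA_\kappa$ for all $\kappa<\cc$, and $\CH$ is the continuum hypothesis.

\subsection{Families of subsets of a countable set}\label{families}
Let $\FF=\mathbb{Z}/2\mathbb{Z}$ and let $\mathcal{W}=\langle W_\beta\mid\beta\in\Lambda\rangle$ be a family of subsets of a countable set $\Omega$. For $f,g\in\FF^\Omega$ we write ``$f=^*g$ on $W$'' if $f$ and $g$ differ at only finitely many points of $W$.

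\begin{defin}
A family $\langle t_\beta\in\FF^\Omega\mid\beta\in\Lambda\rangle$ is \emph{$1$-coherent over $\mathcal{W}$} if $t_\beta=^*t_\gamma$ on $W_\beta\cap W_\gamma$ for all $\beta,\gamma$. It is \emph{trivial} if some $u\in\FF^\Omega$ satisfies $u=^*t_\beta$ on $W_\beta$ for all $\beta$.

A family $\langle g_{\beta\gamma}\in\FF^\Omega\mid\{\beta,\gamma\}\in[\Lambda]^2\rangle$ is \emph{$2$-coherent over $\mathcal{W}$} if
\[
g_{\beta\gamma}+g_{\gamma\delta}+g_{\beta\delta}=^*0\quad\text{on }W_\beta\cap W_\gamma\cap W_\delta
\]
for all distinct $\beta,\gamma,\delta$. It is \emph{trivial} if there are $s_\beta\in\FF^\Omega$ with $s_\beta+s_\gamma=^*g_{\beta\gamma}$ on $W_\beta\cap W_\gamma$ for all distinct $\beta,\gamma$.
\end{defin}

Every countable $1$-coherent family is trivial: enumerate its indices as $\beta_0,\beta_1,\dots$ and let $u(x)=t_{\beta_l}(x)$ for the least $l$ with $x\in W_{\beta_l}$, if there is one.

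For $a\in[\Lambda]^{<\omega}$ let $W_a=\bigcup_{\beta\in a}W_\beta$. Define systems $\mathbf{P}$, $\mathbf{Q}$, $\mathbf{R}$ and $\mathbf{S}$ over $[\Lambda]^{<\omega}$ by
\[
P_a=\bigoplus_{\Omega\setminus W_a}\FF,\qquad Q_a=\bigoplus_{W_a}\FF,\qquad R_a=\prod_{W_a}\FF,\qquad S_a=R_a/Q_a.
\]
The bonding maps of $\mathbf{P}$ are inclusions, and the others are restrictions. We write $\mathbf{P}(\mathcal{W})$ and $\mathbf{Q}(\mathcal{W})$ when the family needs naming; both are countable systems. Since $\mathbf{Q}$ is the quotient of the constant system $\bigoplus_\Omega\FF$ by $\mathbf{P}$,
\begin{equation}\label{shift}
\Lim^{n+1}\mathbf{P}\cong\Lim^n\mathbf{Q}\qquad(n\geq 1).
\end{equation}
The system $\mathbf{R}$ is a product, over the points of $\Omega$, of systems each of which is constant on a cofinal set. Its higher limits therefore vanish, so that
\begin{equation}\label{shift2}
\Lim^1\mathbf{Q}\cong\operatorname{coker}(\Lim\mathbf{R}\to\Lim\mathbf{S})\qquad\text{and}\qquad\Lim^2\mathbf{Q}\cong\Lim^1\mathbf{S}.
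\end{equation}

\begin{exa}\label{hausdorff}
Let $\langle A_\alpha,A'_\alpha\mid\alpha<\omega_1\rangle$ be a Hausdorff gap: both sequences of subsets of $\omega$ increase modulo finite sets, $A_\alpha\cap A'_\alpha=\varnothing$, and no set almost contains every $A_\alpha$ while being almost disjoint from every $A'_\alpha$. Let $D_\alpha=A_\alpha\cup A'_\alpha$ and let $h_\alpha$ be the characteristic function of $A_\alpha$. Then $\langle h_\alpha\mid\alpha<\omega_1\rangle$ is a nontrivial $1$-coherent family over $\mathcal{D}=\langle D_\alpha\mid\alpha<\omega_1\rangle$. It determines an element of $\Lim\mathbf{S}$ outside the image of $\Lim\mathbf{R}$. Hence $\Lim^2\mathbf{P}(\mathcal{D})\neq 0$, and $\cdw\geq 2$.
\end{exa}

\begin{lem}\label{cech}
If $\Lim^2\mathbf{Q}(\mathcal{W})=0$ then every $2$-coherent family over $\mathcal{W}$ is trivial.
\end{lem}

\begin{proof}
For finite $a\subseteq\Lambda$ let $Z_a$ be the group of $2$-coherent families over $\langle W_\beta\mid\beta\in a\rangle$, with each $g_{\beta\gamma}$ taken modulo $=^*$ on $W_\beta\cap W_\gamma$. The map $(s_\beta)\mapsto(s_\beta+s_\gamma)$ defines a sequence
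\[
0\to S_a\to\prod_{\beta\in a}S_{\{\beta\}}\to Z_a\to 0.
\]
It is exact in the middle because finite $1$-coherent families are trivial. To see that it is exact on the right, order $a$ linearly and let $\beta(x)$ be the least $\beta\in a$ with $x\in W_\beta$. Given $g$, put $s_\gamma(x)=g_{\beta(x)\gamma}(x)$ for $x\in W_\gamma$, reading $g_{\gamma\gamma}$ as $0$. By $2$-coherence, $s$ trivializes $g$.

These sequences commute with the restriction maps. By (\ref{shift2}) we have $\Lim^1\mathbf{S}=0$, so the map $\prod_{\beta\in\Lambda}S_{\{\beta\}}\to\Lim_a Z_a$ is onto, which is the conclusion of the lemma.
\end{proof}

\section{Trivializations from finite conditions}\label{upper}

A cocycle over $[\kappa]^{<\omega}$ is trivial on the power set $\mathcal{P}(a)$ of any finite $a$, since $\mathcal{P}(a)$ has a maximum. We will force with such finite trivializations. The obstruction to extending a trivialization lies one degree below the cocycle itself.

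\begin{lem}\label{extension}
Let $n\geq 2$, let $J\subseteq J'\subseteq I$, and suppose that $H^n(J')=0$ and $H^{n-1}(J)=0$. Then every trivialization on $J$ of a cocycle $c\in K^n(I)$ extends to a trivialization on $J'$.
\end{lem}

\begin{proof}
Let $\psi$ trivialize $c$ on $J$ and let $\theta$ trivialize $c$ on $J'$. Then $\psi-\theta|_J$ is a cocycle, hence equals $d\eta$ for some $\eta\in K^{n-2}(J)$. Extend $\eta$ by zero to $\eta'\in K^{n-2}(J')$. Then $\theta+d\eta'$ is as desired.
\end{proof}

A first consequence is the familiar induction step of Goblot's theorem.

\begin{lem}\label{goblot}
Let $\kappa$ be infinite. If $\mathsf{V}(\mu,n)$ holds for all $\mu<\kappa$ then $\mathsf{V}(\kappa,n+1)$ holds.
\end{lem}

\begin{proof}
Let $c$ be a cocycle of degree at least $n+1$ in a countable system over $[\kappa]^{<\omega}$. Construct trivializations $\psi_\alpha$ of $c$ on $[\alpha]^{<\omega}$, each extending the previous ones, by recursion on $\alpha\leq\kappa$. Begin with the empty function, apply Lemma \ref{extension} at successors, and take unions at limits.
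\end{proof}

As $\mathsf{V}(\mu,1)$ holds for finite $\mu$, we obtain $\mathsf{V}(\aleph_k,k+2)$ for every $k<\omega$. With Proposition \ref{reduction}, this gives the bound mentioned in the introduction.

\begin{cor}\label{GJbound}
If $\cc=\aleph_k$ with $k<\omega$, then $\cdw\leq k+1$.
\end{cor}

The next lemma is the key to Theorem B. Finite downward closed subsets of $[\kappa]^{<\omega}$ can carry cohomology in arbitrarily high degrees. A chain condition, however, concerns only two conditions at a time, and the union of two power sets carries none above degree one.

\begin{lem}\label{MV}
Let $\X$ be any inverse system of abelian groups over $[\kappa]^{<\omega}$. Then $H^q(\mathcal{P}(a)\cup\mathcal{P}(b))=0$ for all $a,b\in[\kappa]^{<\omega}$ and $q\geq 2$.
\end{lem}

\begin{proof}
Let $J=\mathcal{P}(a)\cup\mathcal{P}(b)$. Each chain in $J$ lies in $\mathcal{P}(a)$ or in $\mathcal{P}(b)$, because its largest element does. The chains lying in both are those of $\mathcal{P}(a\cap b)$. Hence there is a short exact sequence of complexes
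\[
0\to K^*(J)\to K^*(\mathcal{P}(a))\oplus K^*(\mathcal{P}(b))\to K^*(\mathcal{P}(a\cap b))\to 0,
\]
and with it an exact sequence
\[
H^{q-1}(\mathcal{P}(a\cap b))\to H^q(J)\to H^q(\mathcal{P}(a))\oplus H^q(\mathcal{P}(b)).
\]
Each of the three power sets has a maximum, so the outer terms vanish when $q\geq 2$.
\end{proof}

\begin{defin}
Let $\X$ be a countable system over $[\kappa]^{<\omega}$ and let $c$ be a cocycle of degree $n\geq 3$. The conditions of the partial order $\mathbb{T}(c)$ are the pairs $(a,\psi)$ in which $a\in[\kappa]^{<\omega}$ and $\psi$ is a trivialization of $c$ on $\mathcal{P}(a)$. We let $(b,\chi)\leq(a,\psi)$ if $b\supseteq a$ and $\chi$ extends $\psi$.
\end{defin}

\begin{thm}\label{ccc}
The partial order $\mathbb{T}(c)$ is ccc; indeed, every uncountable set of conditions has an uncountable pairwise compatible subset. For each $b\in[\kappa]^{<\omega}$, the set $E_b=\{(a,\psi)\mid b\subseteq a\}$ is dense in $\mathbb{T}(c)$.
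\end{thm}

\begin{proof}
The density of $E_b$ is Lemma \ref{extension} with $J=\mathcal{P}(a)$ and $J'=\mathcal{P}(a\cup b)$.

Let $(a_\xi,\psi_\xi)$ $(\xi<\omega_1)$ be conditions. After thinning, we may assume that the sets $a_\xi$ form a $\Delta$-system with root $r$. The group $K^{n-1}(\mathcal{P}(r))$ is a finite product of countable groups, so after thinning again we may assume that the $\psi_\xi$ all have the same restriction to $\mathcal{P}(r)$.

Fix $\xi\neq\zeta$ and let $J=\mathcal{P}(a_\xi)\cup\mathcal{P}(a_\zeta)$. The union $\psi_\xi\cup\psi_\zeta$ is an element of $K^{n-1}(J)$. It trivializes $c$ on $J$, because each chain in $J$ lies, together with all its faces, in one of the two power sets. Since $n-1\geq 2$, Lemma \ref{MV} gives $H^{n-1}(J)=0$. By Lemma \ref{extension}, the trivialization $\psi_\xi\cup\psi_\zeta$ extends to $\mathcal{P}(a_\xi\cup a_\zeta)$. Thus the two conditions are compatible.
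\end{proof}

\begin{cor}\label{MAkappa}
$\MA_\kappa$ implies $\mathsf{V}(\kappa,3)$.
\end{cor}

\begin{proof}
We may assume that $\kappa$ is infinite. Given a cocycle $c$ of degree at least three, take a filter in $\mathbb{T}(c)$ meeting each of the $\kappa$ sets $E_b$. The union of the trivializations appearing in it is a trivialization of $c$ on $[\kappa]^{<\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{MAkappa}, $\mathsf{V}(\kappa,3)$ holds for every $\kappa<\cc$, which is the theorem's second assertion. Lemma \ref{goblot} then gives $\mathsf{V}(\cc,4)$, and Proposition \ref{reduction} gives the first.
\end{proof}

Neither of the degrees in Theorem B can be lowered when $\CH$ fails. For the second assertion this follows from Example \ref{hausdorff}, and for the first it follows from Theorem A, to which we now turn.

\section{The third derived limit and the continuum hypothesis}\label{third}

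Let $(\dagger)$ denote the following statement:
\begin{center}
\emph{Every $2$-coherent family over every family of subsets of a countable set is trivial.}
\end{center}

\begin{thm}\label{daggerCH}
$(\dagger)$ implies $\CH$.
\end{thm}

This suffices for Theorem A. If $\Lim^3$ vanishes on all countable systems, then $(\dagger)$ holds by (\ref{shift}) and Lemma \ref{cech}, and so $\CH$ holds. The converse is the case $k=1$ of Corollary \ref{GJbound}.

The proof of Theorem \ref{daggerCH} has three steps. The first two use $(\dagger)$ to obtain a cardinal inequality and a configuration of sets. From these, the third builds a counterexample to $(\dagger)$, provided that $\cc\geq\aleph_2$.

\subsection{Coding sets of reals}

\begin{lem}\label{step1}
$(\dagger)$ implies that $2^{\aleph_1}=2^{\cc}$. In particular, it implies that $2^{\aleph_1}>\cc$.
\end{lem}

\begin{proof}
Let $D_\alpha$ and $h_\alpha$ be as in Example \ref{hausdorff}. Consider the following subsets of $\Omega=2^{<\omega}$:
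\[
W_\alpha=\{\sigma\mid |\sigma|\in D_\alpha\}\quad(\alpha<\omega_1),\qquad W_y=\{y|_m\mid m<\omega\}\quad(y\in 2^\omega).
\]
Given $Z\subseteq 2^\omega$, let $g_{\alpha y}(\sigma)=h_\alpha(|\sigma|)$ for $\alpha<\omega_1$ and $y\in Z$, and let $g$ be zero on all other pairs of indices. This family is $2$-coherent. For a triple $\alpha,\alpha',y$ this follows from the $1$-coherence of $h$; a triple involving two reals has finite intersection; and for three ordinals all terms are zero.

Let $s$ trivialize $g$, and put $s^y_\alpha(m)=s_\alpha(y|_m)$ and $u^y(m)=s_y(y|_m)$. On $D_\alpha$ we then have $s^y_\alpha=^*u^y+h_\alpha$ if $y\in Z$, and $s^y_\alpha=^*u^y$ if $y\notin Z$. As $h$ is nontrivial,
\[
Z=\{y\in 2^\omega\mid\langle s^y_\alpha\mid\alpha<\omega_1\rangle\text{ is nontrivial over }\mathcal{D}\}.
\]
Thus $Z$ is determined by $\langle s_\alpha\mid\alpha<\omega_1\rangle$, and there are only $2^{\aleph_1}$ such sequences.
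\end{proof}

\subsection{Coding the ordering of $\omega_2$}

\begin{lem}\label{step2}
Assume $(\dagger)$. There are subsets $B_\alpha$ and $W_\beta$ $(\alpha,\beta<\omega_2)$ of a countable set such that each $B_\alpha$ is infinite and
\begin{enumerate}
\item $B_\alpha\setminus W_\beta$ is finite if $\alpha<\beta$;
\item $B_\alpha\cap W_\beta$ is finite if $\beta\leq\alpha$;
\end{enumerate}
provided that $\cc\geq\aleph_2$.
\end{lem}

\begin{proof}
Fix distinct $x_\alpha\in 2^\omega$ $(\alpha<\omega_2)$, and consider the subsets
\[
V_\alpha=\{(\sigma,\tau)\mid\sigma\subseteq x_\alpha\}\qquad\text{and}\qquad V'_\beta=\{(\sigma,\tau)\mid\tau\subseteq x_\beta\}
\]
of $\bigcup_m 2^m\times 2^m$. Any three of these sets have finite intersection, so every family over them is $2$-coherent. Assign the constant function $1$ to the pair $V_\alpha,V'_\beta$ if $\alpha<\beta$, and assign $0$ to all other pairs. By $(\dagger)$ there are functions $s_\alpha$ and $s'_\beta$ such that, for all $\alpha$ and $\beta$ and all sufficiently large $m$,
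\begin{equation}\label{order}
s_\alpha(x_\alpha|_m,x_\beta|_m)+s'_\beta(x_\alpha|_m,x_\beta|_m)=1\quad\Longleftrightarrow\quad\alpha<\beta.
\end{equation}
Let $\Omega$ be the countable set of triples $(m,\sigma,r)$ with $m<\omega$, $\sigma\in 2^m$ and $r:2^m\to\FF$. Let
\begin{align*}
B_\alpha&=\{(m,\,x_\alpha|_m,\,s_\alpha(x_\alpha|_m,\,\cdot\,))\mid m<\omega\},\\
W_\beta&=\{(m,\sigma,r)\mid r(x_\beta|_m)+s'_\beta(\sigma,x_\beta|_m)=1\}.
\end{align*}
The left side of (\ref{order}) says precisely that the $m^{\mathrm{th}}$ element of $B_\alpha$ lies in $W_\beta$.
\end{proof}

\subsection{A nontrivial family}

In the classical nonvanishing arguments on $\omega_2$, each ordinal $\delta$ of cofinality $\aleph_1$ is given a coordinate of its own in a large direct sum, and no trivialization can involve that coordinate below $\delta$ for every $\delta$. Our coefficient group is $\FF$. When $\cc\geq\aleph_2$, however, such coordinates are available in the functions on an infinite set taken modulo finite differences.

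\begin{proof}[Proof of Theorem \ref{daggerCH}]
Assume $(\dagger)$ and $\cc\geq\aleph_2$, and let $B_\alpha,W_\beta\subseteq\Omega$ be as in Lemma \ref{step2}. For each $\alpha$ the vector space $\prod_{B_\alpha}\FF/\bigoplus_{B_\alpha}\FF$ has dimension $\cc$. Fix a basis for it, and let $\lambda_{\alpha\delta}$ $(\delta<\omega_2)$ be the coordinate functionals of $\aleph_2$ distinct basis vectors, regarded as linear maps $\FF^\Omega\to\FF$. Then:
\begin{enumerate}
\item[(i)] $\lambda_{\alpha\delta}$ is nonzero, and $\lambda_{\alpha\delta}(u)$ depends only on $u|_{B_\alpha}$ modulo finite differences;
\item[(ii)] for each $\alpha$ and $u$ there are only finitely many $\delta$ with $\lambda_{\alpha\delta}(u)\neq 0$.
\end{enumerate}

We construct a $2$-coherent family $\langle g_{\beta\delta}\mid\beta<\delta<\omega_2\rangle$ over $\langle W_\beta\mid\beta<\omega_2\rangle$ by recursion on $\delta$. At stage $\delta$, apply $(\dagger)$ to choose a trivialization $\langle s^\delta_\beta\mid\beta<\delta\rangle$ of the family $\langle g_{\beta\gamma}\mid\beta<\gamma<\delta\rangle$ constructed so far. We will choose a $1$-coherent family $\langle t^\delta_\beta\mid\beta<\delta\rangle$ over $\langle W_\beta\mid\beta<\delta\rangle$ and let
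\[
g_{\beta\delta}=s^\delta_\beta+t^\delta_\beta\qquad(\beta<\delta).
\]
Any such choice maintains $2$-coherence, since $g_{\beta\delta}+g_{\gamma\delta}=^*g_{\beta\gamma}$ on $W_\beta\cap W_\gamma$. If $\mathrm{cf}(\delta)\neq\aleph_1$, let every $t^\delta_\beta$ be zero.

Suppose that $\mathrm{cf}(\delta)=\aleph_1$, and enumerate $\delta$ as $\{\beta_\xi\mid\xi<\omega_1\}$. Recursively choose ordinals $\alpha_\xi<\delta$ so that $\alpha_\xi$ is an upper bound for the countable set
\[
J_\xi=\{\beta_\eta,\ \alpha_\eta+1\mid\eta<\xi\}.
\]
By Lemma \ref{step1} we have $2^{\aleph_1}>\cc$, so there is an $\varepsilon:\omega_1\to\FF$ such that
\begin{equation}\label{diagonal}
\varepsilon\neq\big\langle\lambda_{\alpha_\xi\delta}(u+s^\delta_{\alpha_\xi+1})\mid\xi<\omega_1\big\rangle\quad\text{for every }u\in\FF^\Omega.
\end{equation}
Now define $t^\delta_\beta$ for $\beta\in J_\xi$ by recursion on $\xi$. The countable $1$-coherent family $\langle t^\delta_\beta\mid\beta\in J_\xi\rangle$ has a trivialization $v$. By Lemma \ref{step2}(2), the set $B_{\alpha_\xi}$ has finite intersection with $W_\beta$ for each $\beta\in J_\xi$, so $v$ remains a trivialization however we alter it on $B_{\alpha_\xi}$. By (i), we may therefore assume that $\lambda_{\alpha_\xi\delta}(v)=\varepsilon(\xi)$. Let $t^\delta_\beta=v$ for $\beta\in J_{\xi+1}\setminus J_\xi$. This preserves $1$-coherence, and as $\alpha_\xi+1\notin J_\xi$, it ensures that
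\begin{equation}\label{pattern}
\lambda_{\alpha_\xi\delta}(t^\delta_{\alpha_\xi+1})=\varepsilon(\xi).
\end{equation}
The sets $J_\xi$ are continuous in $\xi$ and exhaust $\delta$, so this completes stage $\delta$.

By $(\dagger)$, the whole family $g$ has a trivialization $\langle s_\beta\mid\beta<\omega_2\rangle$. By (ii), there is a closed unbounded set of $\delta<\omega_2$ such that
\[
\lambda_{\alpha\delta}(s_{\alpha+1})=0\quad\text{for all }\alpha<\delta.
\]
Fix such a $\delta$ of cofinality $\aleph_1$, and let $\alpha_\xi$ and $\varepsilon$ be as at stage $\delta$. For each $\alpha<\delta$ the set $B_\alpha$ is almost contained in $W_{\alpha+1}\cap W_\delta$, by Lemma \ref{step2}(1). Hence
\[
s_{\alpha+1}+s_\delta=^*s^\delta_{\alpha+1}+t^\delta_{\alpha+1}\quad\text{on }B_\alpha.
\]
Take $\alpha=\alpha_\xi$ and apply $\lambda_{\alpha_\xi\delta}$. By (\ref{pattern}), we find that $\varepsilon(\xi)=\lambda_{\alpha_\xi\delta}(s_\delta+s^\delta_{\alpha_\xi+1})$ for every $\xi<\omega_1$. This contradicts (\ref{diagonal}) with $u=s_\delta$.
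\end{proof}

\section{The possible dimensions}\label{values}

Each jump of the continuum function at or below $\cc$ allows us to raise a nonvanishing limit by one degree without enlarging the groups.

\begin{lem}\label{stepup}
Let $\mu<\kappa\leq\cc$ be infinite cardinals with $2^\mu<2^\kappa$. Suppose that $\X$ is a countable system with $\Lim^n\X\neq 0$ whose index set $I$ has cardinality at most $\mu$. Then there is a countable system $\X'$ with $\Lim^{n+1}\X'\neq 0$ whose index set has cardinality $\kappa$.
\end{lem}

\begin{proof}
Fix $\Lambda\subseteq 2^\omega$ of cardinality $\kappa$ and let $I'=I\times[\Lambda]^{<\omega}$. For $(i,a)\in I'$, let $C_{(i,a)}$ be the group of locally constant functions $2^\omega\to X_i$; this group is countable. Let $Y_{(i,a)}$ be the group of functions $a\to X_i$. The bonding maps of $\X$, together with restriction in the case of $\mathbf{Y}$, make these groups into systems $\mathbf{C}$ and $\mathbf{Y}$ over $I'$. Restriction to $a$ defines a termwise surjection $\mathbf{C}\to\mathbf{Y}$. Let $\X'$ be its kernel, so that
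\[
\Lim^n\mathbf{C}\to\Lim^n\mathbf{Y}\to\Lim^{n+1}\X'
\]
is exact. As $\mathbf{C}$ is obtained by reindexing a countable system over $I$, Fact \ref{cofinal} gives $|\Lim^n\mathbf{C}|\leq 2^\mu$. It therefore suffices to show that $|\Lim^n\mathbf{Y}|\geq 2^\kappa$.

Reindex $\X$ by $I'$ as well, and fix a nonzero $z\in\Lim^n\X$. For $Z\subseteq\Lambda$ let $\mathbf{f}_Z:\X\to\mathbf{Y}$ send $x\in X_i$ to the function on $a$ with value $x$ on $a\cap Z$ and value $0$ elsewhere. Suppose that $y\in Z\setminus Z'$. Over the cofinal set $\{(i,a)\mid y\in a\}$, evaluation at $y$ is a morphism $\mathbf{Y}\to\X$ whose composite with $\mathbf{f}_Z$ is the identity and whose composite with $\mathbf{f}_{Z'}$ is zero. By Fact \ref{cofinal}, the images of $z$ under $\mathbf{f}_Z$ and $\mathbf{f}_{Z'}$ are therefore distinct.
\end{proof}

Under the following hypotheses, this lower bound meets the upper bounds of Section \ref{upper}.

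\begin{prop}\label{exact}
Let $\lambda\geq\aleph_2$ be a cardinal and let $e<\omega$. Suppose that $\cc=\lambda^{+e}$, that $\MA_\mu$ holds for all $\mu<\lambda$, and that
\[
2^{\aleph_1}<2^\lambda<2^{\lambda^+}<\dots<2^{\lambda^{+e}}.
\]
Then $\cdw=e+3$.
\end{prop}

\begin{proof}
By Corollary \ref{MAkappa}, $\mathsf{V}(\mu,3)$ holds for all $\mu<\lambda$. Applying Lemma \ref{goblot} at each of $\lambda,\dots,\lambda^{+e}$ gives $\mathsf{V}(\cc,e+4)$, so $\cdw\leq e+3$ by Proposition \ref{reduction}. For the reverse inequality, begin with the system $\mathbf{P}(\mathcal{D})$ of Example \ref{hausdorff}, and apply Lemma \ref{stepup} at the same $e+1$ cardinals.
\end{proof}

\begin{proof}[Proof of Theorem C]
The restrictions on $d$ follow from Theorem A and Corollary \ref{GJbound}.

For the consistency assertions, begin with a model of $\mathsf{GCH}$, and fix a regular $\lambda\geq\aleph_2$ and $e<\omega$. Let $\kappa=\lambda^{+e}$. By Easton forcing, arrange that $2^{\lambda^{+j}}=\kappa^{+(j+1)}$ for all $j\leq e$. This preserves cofinalities and adds no sequences of length less than $\lambda$, so we still have $\kappa^{<\lambda}=\kappa$. Next perform the Solovay--Tennenbaum iteration of length $\kappa$ of ccc partial orders of cardinality less than $\lambda$ (see \cite[Chapters 15 and 16]{Jech} for both constructions). This forces $\MA_\mu$ for all $\mu<\lambda$, together with $\cc=2^{\aleph_1}=\kappa$. Being ccc and of cardinality $\kappa$, it leaves each $2^{\lambda^{+j}}$ unchanged. By Proposition \ref{exact}, the resulting model satisfies $\cdw=e+3$.

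If $3\leq d\leq k+1$, take $e=d-3$ and $\lambda=\aleph_{k-e}$. Taking $\lambda=\aleph_{\omega+1}$ realizes every finite $d\geq 3$ with $\cc>\aleph_\omega$. Finally, Easton's theorem provides a model in which $2^{\aleph_n}=\aleph_{\omega+n+1}$ for all $n<\omega$. There, Example \ref{hausdorff} and Lemma \ref{stepup} show that $\cdw=\infty$.
\end{proof}

\section{Homotopy limits, modules, and strong homology}\label{guises}

\subsection{A K\"{o}nig's lemma for countable spaces}
By a \emph{space} we mean here a Kan complex; homotopy limits are those of \cite{BK}. We call a space \emph{countable} if its set of components and its homotopy groups are countable.

\begin{thm}\label{holim}
Let $q\geq 2$. Then $\cdw\leq q$ if and only if every inverse system of countable $(q-1)$-connected spaces over a directed set has a nonempty homotopy limit.
\end{thm}

\begin{proof}
For a system $\mathbf{Y}$ of simply connected spaces, the groups $\pi_n(Y_i)$ form an inverse system without any choice of basepoints. The obstructions to finding a point of $\operatorname{holim}\mathbf{Y}$ lie in the groups $\Lim^{n+1}\pi_n(\mathbf{Y})$ for $n\geq 2$, and if all of these groups vanish then $\operatorname{holim}\mathbf{Y}$ is nonempty \cite{DK}. This proves the forward implication.

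Conversely, suppose that $\X$ is a countable system with $\Lim^{n+1}\X\neq 0$ for some $n\geq q$. Write $\mathbf{\Delta}(\mathbb{Z})$ for the constant system. Since $\Lim^{n+1}\X\cong\Ext^{n+1}(\mathbf{\Delta}(\mathbb{Z}),\X)$, there is an exact sequence of systems
\[
0\to\X\to\mathbf{E}_n\to\dots\to\mathbf{E}_0\to\mathbf{\Delta}(\mathbb{Z})\to 0
\]
with nonzero Yoneda class. Apply the Dold--Kan correspondence termwise to the complex $\mathbf{E}_n\to\dots\to\mathbf{E}_0$, and let $Y_i$ be the component corresponding to $1\in\mathbb{Z}$. Each $Y_i$ is a $K(X_i,n)$. A vertex of $\operatorname{holim}\mathbf{Y}$ would be a compatible family of maps from the nerves of the sets $\{j\mid j\geq i\}$ to the spaces $Y_i$. The normalized chains on these nerves form a projective resolution of $\mathbf{\Delta}(\mathbb{Z})$. Such a family would thus give a chain map from this resolution to the complex $\mathbf{E}_*$ lifting the identity of $\mathbf{\Delta}(\mathbb{Z})$, and the Yoneda class would be zero.
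\end{proof}

\begin{cor}
$\CH$ holds if and only if every inverse system of countable simply connected spaces over a directed set has a nonempty homotopy limit. $\MA$ implies that every such system of countable $2$-connected spaces has a nonempty homotopy limit.
\end{cor}

Connectedness alone never suffices: apply the construction in the proof of Theorem \ref{holim}, with $n=1$, to Example \ref{hausdorff}.

\subsection{Countable modules}
The \emph{pure-injective dimension} of a module $M$ is the supremum of those $n$ for which $\mathrm{Pext}^n(N,M)\neq 0$ for some $N$, where $\mathrm{Pext}$ is the version of $\Ext$ relative to pure exact sequences. If $N$ is the colimit of a directed system of finitely presented modules $N_i$, then
\begin{equation}\label{pext}
\mathrm{Pext}^n(N,M)\cong\Lim^n\Hom(N_i,M),
\end{equation}
because the standard resolution of the colimit is pure exact and has pure-projective terms (see \cite{GJ}).

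\begin{cor}
$\CH$ holds if and only if every countable module over every ring has pure-injective dimension at most two. $\MA$ implies that every countable module over every ring has pure-injective dimension at most three.
\end{cor}

\begin{proof}
If $M$ is countable then so is each group $\Hom(N_i,M)$, whatever the cardinality of the ring. By (\ref{pext}), the pure-injective dimension of $M$ is at most $\cdw$. This gives both upper bounds.

Suppose that $\CH$ fails. By Theorem \ref{daggerCH} and Lemma \ref{cech}, there is a family $\mathcal{W}$ of subsets of $\omega$ with $\Lim^2\mathbf{Q}(\mathcal{W})\neq 0$. Let $R=\FF^\omega$ and let $M$ be its ideal $\bigoplus_\omega\FF$. As $R$ is von Neumann regular, $\mathrm{Pext}$ coincides with $\Ext$. Let $N$ be the union of the principal ideals generated by the characteristic functions of the sets $W_a$. By (\ref{pext}),
\[
\Ext^3_R(R/N,M)\cong\Ext^2_R(N,M)\cong\Lim^2\mathbf{Q}(\mathcal{W})\neq 0.\qedhere
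\]
\end{proof}

\subsection{Lindel\"{o}f spaces}
The strong homology groups of a topological space $T$ are assembled from the derived limits of its \v{C}ech homology pro-groups $\text{pro-}H_q(T;G)$; see \cite{Mar}. If $T$ is regular and Lindel\"{o}f then its countable open covers are cofinal, and their nerves have countable homology whenever $G$ is countable. Theorem B therefore has the following consequence.

\begin{cor}
Assume $\MA$. If $T$ is a regular Lindel\"{o}f space and $G$ is a countable abelian group, then $\Lim^n\,\text{pro-}H_q(T;G)=0$ for all $q$ and all $n\geq 4$.
\end{cor}

\section{Conclusion}

Over countable groups, then, the sequence of nonvanishing theorems which Mitchell found is provable through degree two, continues to degree three exactly when the continuum hypothesis fails, and need continue no further, whatever the size of the continuum. We close with three questions.

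Countability entered the proof of Theorem \ref{ccc} only when we counted trivializations on the root of a $\Delta$-system. For groups of cardinality $\aleph_k$, Mitchell's examples show that any analogous bound must grow with $k$.

\begin{quest}
Does $\MA$ imply that for each $k<\omega$ there is an $n$ such that all derived limits of degree above $n$ vanish on directed inverse systems of abelian groups of cardinality at most $\aleph_k$? May one take $n=k+3$?
\end{quest}

Lemma \ref{MV} amalgamates two conditions, and gives no reason to think that $\mathbb{T}(c)$ is $\sigma$-centered.

\begin{quest}
Is $\cdw=\infty$ consistent with Martin's axiom for $\sigma$-centered partial orders?
\end{quest}

Finally, the counterexample in Section \ref{third} was obtained indirectly, and it would be good to locate one in a more familiar setting.

\begin{quest}
If $\CH$ fails, must there be a subset $T$ of a Euclidean space with $\Lim^3\,\text{pro-}H_q(T;\mathbb{Z})\neq 0$ for some $q$?
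\end{quest}

\appendix

\section{A proof of Proposition \ref{reduction}}\label{appendix}

The method is that of Gruson and Jensen \cite{GJ}: a countable system determines a flat module over a ring of cardinality $\cc$, and flat modules are filtered by small ones. We use the following standard facts about left modules over a ring $R$ of cardinality at most $\cc$.

\begin{enumerate}
\item[(a)] If $F$ is the colimit of a directed system of projective modules $L_i$, then $\Ext^m_R(F,U)\cong\Lim^m\Hom_R(L_i,U)$ for every module $U$ \cite[Th\'{e}or\`{e}me 4.2]{Jen}.
\item[(b)] A flat module of cardinality at most $\cc$ is the colimit of a directed system of at most $\cc$ finitely generated free modules \cite{Laz}.
\item[(c)] Every flat module is the union of a continuous well-ordered chain of submodules $F_\xi$, with $F_0=0$, such that each $F_{\xi+1}/F_\xi$ is flat and of cardinality at most $\cc$ \cite{BEE}.
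\item[(d)] If $m\geq 1$ and $F$ is the union of a continuous well-ordered chain of submodules $F_\xi$, with $F_0=0$ and $\Ext^m_R(F_{\xi+1}/F_\xi,U)=0$ for all $\xi$, then $\Ext^m_R(F,U)=0$. For $m=1$ this is Eklof's lemma \cite[Lemma 6.2]{GT}; the general case follows by dimension shifting in $U$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{reduction}]
Assume $\mathsf{V}(\cc,n)$, and fix $m\geq n$ and a countable system $\X=(X_i,x_{ij},I)$. Let $\mathcal{A}$ be the set of abelian groups whose underlying set is a subset of $\omega$. We may assume that each $X_i$ belongs to $\mathcal{A}$. Make $\bigoplus_{A,B\in\mathcal{A}}\Hom(A,B)$ into a ring by letting the product of two homomorphisms be their composite if this is defined, and zero otherwise. Let $R$ be the result of adjoining a unit. Then $|R|=\cc$, and $U=\bigoplus_{A\in\mathcal{A}}A$ is a left $R$-module. Write $e_A\in R$ for the identity map of $A$, and call $e\in R$ \emph{small} if it is a finite sum of distinct $e_A$. If $e$ is small then $eU$ is countable.

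Right multiplication by $x_{ij}$ maps $Re_{X_i}$ to $Re_{X_j}$. The colimit $F$ of this directed system of projective modules is flat, and each finite subset of $F$ is fixed pointwise by some small $e$. As $\Hom_R(Re_A,U)\cong A$, fact (a) gives
\[
\Lim^m\X\cong\Ext^m_R(F,U).
\]
By (c) and (d), it suffices to show that $\Ext^m_R(F',U)=0$ whenever $F'$ is a flat subquotient of $F$ of cardinality at most $\cc$.

By (b), after reindexing, $F'$ is the colimit of finitely generated free modules $L_a$ $(a\in[\cc]^{<\omega})$. Let $Y_a=\Hom_R(L_a,U)$, so that $\Ext^m_R(F',U)\cong\Lim^m\mathbf{Y}$. Fix $a$ and a basis of $L_a$. The images of the basis elements in $F'$ are fixed by some small $e$, hence so are their images in $L_b$ for all sufficiently large $b\supseteq a$. For such $b$, every homomorphism in the image of $Y_b\to Y_a$ takes the basis into $eU$. This image is therefore countable.

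By recursion on $|a|$, choose an order-preserving map $a\mapsto a^*\supseteq a$ such that the image $Z_a$ of $Y_{a^*}$ in $Y_a$ is countable. The groups $Z_a$ form a subsystem $\mathbf{Z}$ of $\mathbf{Y}$, and the inclusion is an isomorphism of pro-groups, with inverse given by the maps $Y_{a^*}\to Z_a$. By Fact \ref{cofinal} and $\mathsf{V}(\cc,n)$, we conclude that $\Lim^m\mathbf{Y}\cong\Lim^m\mathbf{Z}=0$.
\end{proof}

\end{document}
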